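\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Density of Lipschitz mappings on metric manifolds]{Density of Lipschitz Mappings in Sobolev Spaces on Metric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eps{\varepsilon}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\lip{{\rm Lip\,}}
\def\dist{{\rm dist\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\begin{abstract}
We extend the density theorem of Bethuel and of Hang and Lin to all Ahlfors $n$-regular, linearly locally contractible, closed oriented $n$-manifolds $X$. Such spaces need not have bi-Lipschitz charts. If $\N$ is a simply connected compact symmetric space, or more generally a scalable manifold, and $1\leq p<n$, then Lipschitz mappings are dense in $N^{1,p}(X,\N)$ if and only if $\pi_{[p]}(\N)=0$ and $X$ has the $([p]-1)$-extension property. For $p<4$ every simply connected target is allowed. An example shows that simple connectivity cannot be dropped.
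\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\N\subset\R^d$ is a closed connected Riemannian manifold. The problem of Eells and Lemaire \cite{EL} is to decide when smooth, or equivalently Lipschitz, mappings from a compact Riemannian manifold $\M$ to $\N$ are dense in $W^{1,p}(\M,\N)$. For $p\geq\dim\M$ they always are \cite{SU}. For smaller $p$ the answer was found by Bethuel \cite{Be} and by Hang and Lin \cite{HL}. To state it, let $X$ be a space homotopy equivalent to a finite simplicial complex $L$ with skeleta $L^{(j)}$. One says that $X$ has the {\em $j$-extension property} with respect to $\N$ if for every continuous $f:L^{(j+1)}\to\N$ the restriction of $f$ to $L^{(j)}$ extends continuously to $L$. This does not depend on the choice of $L$.

\begin{theorem}[\cite{Be,HL}]
\label{classical}
Let $1\leq p<\dim\M$. Lipschitz mappings are dense in $W^{1,p}(\M,\N)$ if and only if $\pi_{[p]}(\N)=0$ and $\M$ has the $([p]-1)$-extension property with respect to $\N$.
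\end{theorem}

The striking feature of this result is that only one homotopy group has to vanish.

Sobolev mappings can also be defined on a metric measure space $X$. A Borel function $g\geq0$ is an {\em upper gradient} of $u:X\to\R^d$ if $|u(x)-u(y)|\leq\int_\gamma g$ for every rectifiable curve $\gamma$ with endpoints $x,y$. The space $N^{1,p}(X,\R^d)$ consists of the mappings with finite norm $\|u\|_p+\inf_g\|g\|_p$, and $N^{1,p}(X,\N)$ is the subset of mappings with values in $\N$. We refer to \cite{book} for the theory of these spaces. Heinonen, Koskela, Shanmugalingam and Tyson \cite[Remark~6.9]{HKST} asked how much of Bethuel's theory survives in the metric setting. The basic positive answer is due to Haj\l{}asz \cite{H09}.

\begin{theorem}[\cite{H09}]
\label{hajlasz}
Let $X$ be a bounded doubling space that supports the $p$-Poincar\'e inequality. If $\pi_1(\N)=\ldots=\pi_{[p]}(\N)=0$, then Lipschitz mappings are dense in $N^{1,p}(X,\N)$.
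\end{theorem}

Haj\l{}asz and Schikorra \cite{HS} obtained a counterpart for metric targets: density holds if the target is Lipschitz $(n-1)$-connected and $X$ has Nagata dimension at most $n$. Both results require {\em all} homotopy groups up to some degree to vanish. As far as we know, no analogue of Theorem~\ref{classical} has been proved for a general class of non-smooth domains. We prove one for the following class.

\begin{definition}
A {\em Semmes manifold} of dimension $n\geq2$ is a metric space $X$ homeomorphic to a closed connected oriented topological $n$-manifold such that for some $C\geq1$, all $x\in X$ and all $0<r<1/C$,
\begin{itemize}
\item $C^{-1}r^n\leq\mathcal H^n(B(x,r))\leq Cr^n$;
\item $B(x,r)$ is contractible in $B(x,Cr)$.
\end{itemize}
\end{definition}

We equip $X$ with the Hausdorff measure $\mathcal H^n$. Semmes \cite{Se1} proved that these spaces support the $1$-Poincar\'e inequality, and they are among the principal examples in analysis on metric spaces. They need not have bi-Lipschitz, or even quasisymmetric, charts \cite{La,Se2,SS}.

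Our targets come from quantitative homotopy theory. Following Berdnikov and Manin \cite{BM}, a simply connected $\N$ is called {\em scalable} if there is an algebra homomorphism from $H^*(\N;\R)$ to the Whitney flat forms on $\N$ that sends each class to a representative. All simply connected compact symmetric spaces are scalable. Examples are spheres, complex and quaternionic projective spaces and Grassmannians, and simply connected compact Lie groups. The main result of the paper is the following.

\begin{theorem}
\label{main}
Let $X$ be a Semmes manifold of dimension $n$, let $1\leq p<n$, and let $\N$ be simply connected. Suppose that $\N$ is scalable or that $p<4$. Then Lipschitz mappings are dense in $N^{1,p}(X,\N)$ if and only if $\pi_{[p]}(\N)=0$ and $X$ has the $([p]-1)$-extension property with respect to $\N$.
\end{theorem}

In dimensions $n\leq4$ this settles the problem for all simply connected targets. Spheres have the extension property, so we also obtain Bethuel's criterion.

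\begin{corollary}
If a Semmes manifold $X$ is homeomorphic to $\Sph^n$, $\N$ is scalable and $1\leq p<n$, then Lipschitz mappings are dense in $N^{1,p}(X,\N)$ if and only if $\pi_{[p]}(\N)=0$.
\end{corollary}

For instance, density holds for $\N=\mathbb{CP}^m$ when $3\leq p<2m+1$, and for $\N=SU(m)$ when $[p]$ is even and $4\leq[p]<2m$. Theorem~\ref{hajlasz} applies in neither case.

When density fails, one can still approximate by mappings with a small singular set. For smooth domains this is another theorem of Bethuel \cite{Be}.

\begin{theorem}
\label{singular}
Let $X$, $p$ and $\N$ be as in Theorem~\ref{main}. Then the mappings that are locally Lipschitz outside a closed set of Hausdorff dimension at most $n-[p]-1$ are dense in $N^{1,p}(X,\N)$.
\end{theorem}

The necessity part of Theorem~\ref{main} does not use scalability.

\begin{theorem}
\label{necessary}
Let $X$ be a Semmes manifold of dimension $n$, let $1\leq p<n$, and let $\N$ be simply connected. If Lipschitz mappings are dense in $N^{1,p}(X,\N)$, then $\pi_{[p]}(\N)=0$ and $X$ has the $([p]-1)$-extension property with respect to $\N$.
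\end{theorem}

In contrast to the smooth case, some assumption on the fundamental group is needed in Theorem~\ref{main}.

\begin{theorem}
\label{counter}
There are a Semmes manifold $X$ homeomorphic to $\Sph^5$ and a closed manifold $\N$ with $\pi_2(\N)=0$ such that Lipschitz mappings are not dense in $N^{1,p}(X,\N)$ for $2\leq p<3$.
\end{theorem}

\begin{remark}
The proofs of Theorem~\ref{classical} compose a mapping with retractions onto generic skeleta of the domain. That method works for every target, so Theorem~\ref{counter} shows that it is not available on Semmes manifolds. Instead we extend the mapping, with a linear bound for the Lipschitz constants, to the $[p]$-skeleton of the hyperbolic filling of $X$. At each step an obstruction cocycle has to be written as a coboundary with sharp estimates. We do this by Poincar\'e duality and a random cone construction. Every scale contributes to the cone. The contributions that are visible in the homology of $\N$ telescope, and the remaining ones decay geometrically because the corresponding homotopy classes are distorted.
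\end{remark}

\begin{remark}
Several ingredients have a history. Topological duality is the source of the Poincar\'e inequality in \cite{Se1}; see also \cite{BMW}. Hyperbolic fillings come from \cite{BS,BP}, and Lemma~\ref{duality} is a version of the coarse duality of Kapovich and Kleiner \cite{KK}. The use of small primitives of obstruction cocycles is modeled on \cite{CDMW}, and random partitions were brought to extension problems by Lee and Naor \cite{LN}. In Section~\ref{approximation} we adapt the averaged projections of \cite{HaL,H94} and the removal of singularities of \cite{HL}.
\end{remark}

Our argument does not reach all simply connected targets when $p\geq4$.

\begin{question}
Is Theorem~\ref{main} true for every simply connected $\N$ and every $p<n$?
\end{question}

The letter $C$ denotes constants that may change from line to line and never depend on the mapping under consideration. We write $|E|=\mathcal H^n(E)$ and $k=[p]$, and $\lip f(x)$ is the pointwise upper Lipschitz constant. Section~\ref{filling} is about cochains on the hyperbolic filling. In Section~\ref{sufficiency} we prove Theorem~\ref{singular} and the sufficiency in Theorem~\ref{main}. Theorem~\ref{necessary} is proved in Section~\ref{necessity}, and Theorem~\ref{counter} in Section~\ref{example}.

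\section{The hyperbolic filling}
\label{filling}

\subsection{Construction}
Let $X$ be a Semmes manifold of dimension $n$, scaled to have diameter $1$. Equip $W=X\times(0,1]$ with the metric of Bonk and Schramm \cite{BS},
$$
\varrho((x,r),(y,s))=2\log\frac{d(x,y)+\max\{r,s\}}{\sqrt{rs}}.
$$
The word {\em near} will mean within a bounded $\varrho$-distance. For $i\geq0$ let $V_i\subset W$ be the product of a maximal $2^{-i}$-separated subset of $X$ with $\{2^{-i}\}$, and let $V=\bigcup_iV_i$. For $v\in V_i$ we write $v=(x_v,r_v)$ and $B_v=B(x_v,r_v)$, and we call $i$ the {\em level} of $v$. The number of points of $V$ in a $\varrho$-ball is bounded in terms of its radius.

Let $H_D$ be the simplicial complex whose simplices are the subsets of $V$ of $\varrho$-diameter at most $D$. Each simplex carries the standard Euclidean metric, and its level is the largest level of its vertices. We use oriented chains, so a symbol $[v_0,\ldots,v_l]$ with a repeated vertex is zero. Cup and cap products are defined by a fixed total order on $V$.

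Since only small balls in $X$ are assumed to be contractible, we adopt the following convention. {\em All statements about $W$ and $H_D$ refer to sufficiently large levels.} The threshold may depend on $D$, but never on a mapping into $\N$.

Every ball of radius $R$ in $W$ is contractible in the concentric ball of some radius $R'=R'(R)$. Hence the inclusion $V\subset W$ extends, skeleton by skeleton, to a continuous mapping $\beta:H_D\to W$ that sends simplices to sets of bounded diameter. A partition of unity gives, for some $D_0$, a mapping $\nu:W\to H_{D_0}$ that sends each point into a simplex near it. For every $D\geq D_0$ there is $D^+\geq D$ such that
\begin{equation}
\label{homotopy}
\nu\circ\beta\ \text{ is linearly homotopic to the inclusion }\ H_D\subset H_{D^+}.
\end{equation}
The mapping $\beta\circ\nu$ moves points a bounded distance. By the method of acyclic carriers it preserves the fundamental class $[W]$ in locally finite homology.

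\subsection{Duality}
Let $C_q$ and $C^q_c$ denote the integer chains and cochains with finite support. A homomorphism between such groups is {\em controlled} if the image of each simplex is supported near that simplex and has uniformly bounded coefficients. The next lemma reduces the search for primitives of cocycles to the filling of cycles.

\begin{lemma}
\label{duality}
There are $D_1$ and a locally finite integer $(n+1)$-cycle $\mu$ in $H_{D_1}$ with bounded coefficients that has the following property. For every $D\geq D_1$ there are $D'\geq D$ and controlled homomorphisms
$$
\lambda:C_q(H_D)\to C_c^{n+1-q}(H_D),\qquad Q:C_q(H_D)\to C_{q+1}(H_{D'}),\qquad 0\leq q\leq n,
$$
such that if $c$ is a $(j+1)$-cocycle on $H_{D'}$, $j<n$, with values in any abelian group, and $Z$ is a locally finite chain in $H_D$ with $\partial Z=\mu\frown c$, then the cochain
\begin{equation}
\label{primitive}
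b(\sigma)=(-1)^{j+1}\langle\lambda\sigma,Z\rangle+c(Q\sigma)
\end{equation}
satisfies $\delta b=c$ on $H_D$.
\end{lemma}

\begin{proof}
Let $\mu_0$ be a simplicial cycle in $H_{D_0}$ that represents $\nu_*[W]$. For an $(n+1)$-cocycle $\omega$ with finite support put $\deg\omega=\langle\omega,\mu_0\rangle$. Fix $D\geq D_0$. We first prove two statements, with bounds that depend on $D$ and $R$ but not on $v\in V$.
\begin{itemize}
\item[(a)] Let $\omega$ be an integer $q$-cocycle on $H_{D^+}$, $q\leq n+1$, supported in the ball $B(v,R)$, with $\deg\omega=0$ if $q=n+1$. Then on $H_D$ we have $\omega=\delta\omega'$, where $\omega'$ is supported in a ball $B(v,R')$. If the coefficients of $\omega$ are bounded, so are those of $\omega'$.
\item[(b)] For integer $(n+1)$-cocycles on $H_{D^+}$ supported in $B(v,R)$ we have $|\deg\omega|\leq C\|\omega\|_\infty$. If $R$ is large, one of them has degree $1$ and bounded coefficients.
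\end{itemize}

In (a), the class $\nu^*\omega$ lies in $H^q_c(U)\cong H_{n+1-q}(U)$, where $U\subset W$ is a ball of bounded radius around $v$. It vanishes in $H^q_c(U')$ as soon as $U$ is contractible in the ball $U'$. Pulling back by $\beta$ and using \eqref{homotopy} we get $\omega'$. The equation $\delta\omega'=\omega$ is an integer linear system of bounded size. If $\omega$ is bounded, only finitely many such systems occur, so there is a bounded solution.

For (b), pull back the generator of $H^{n+1}(W,W\setminus\{v\})$ by $\beta:H_{D^+}\to W$. This shows that, for large $R$, $\deg$ maps the group of cocycles in question onto $\mathbb Z$. By (a), its kernel consists exactly of the cocycles that are, on $H_D$, coboundaries of cochains supported in $B(v,R')$. Thus $\deg$ is determined up to sign by combinatorial data on a bounded number of vertices. There are finitely many possibilities for these data, and (b) follows.

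Next we construct $\mu$. The Nagata dimension of $X$ is at most $n$ by \cite{LR}. The space $W$ is visual and Gromov hyperbolic with boundary $X$, so its asymptotic dimension is at most $n+1$ by Buyalo's theorem \cite{Bu}. Hence there is a mapping $s:V\to V$ that moves points a bounded distance and takes at most $n+2$ values on each simplex of $H_{D_0^+}$. The cycle $\mu=s_*\mu_0$ is homologous to $\mu_0$ in some $H_{D_1}$. If $\tau^*$ is the cochain dual to an $(n+1)$-simplex $\tau$, then $s^*\tau^*$ is a cocycle on $H_{D_0^+}$, because $s_*$ annihilates all $(n+2)$-simplices. By (b) the coefficient $\mu(\tau)=\deg(s^*\tau^*)$ is bounded.

Now let $D\geq D_1$. Put $D^{(n)}=D$ and $D^{(q-1)}=(D^{(q)})^+$. For a vertex $v$ let $\lambda v$ be a cocycle of degree $1$ on $H_{D^{(0)}}$ given by (b). For a $q$-simplex $\sigma$ use (a) to define $\lambda\sigma$ on $H_{D^{(q)}}$, inductively in $q$, so that
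$$
\delta\lambda\sigma=(-1)^q\lambda\partial\sigma.
$$
Define a chain $\kappa\sigma$ by requiring $e(\kappa\sigma)=\langle e\smile\lambda\sigma,\mu\rangle$ for all $q$-cochains $e$. By the Leibniz rule $\kappa$ is a chain map. It is controlled and it preserves the augmentation. Let $Q\sigma$ be the cone, from a vertex of $\sigma$, over the cycle $\sigma-\kappa\sigma-Q\partial\sigma$. Then $Q$ is controlled, it takes values in some $H_{D'}$, and $\partial Q+Q\partial={\rm id}-\kappa$. Finally, for a $(j+1)$-simplex $\tau$,
$$
c(\tau)=\langle\lambda\tau,\mu\frown c\rangle+c(Q\partial\tau)
=\langle\delta\lambda\tau,Z\rangle+c(Q\partial\tau)=b(\partial\tau).
$$
\end{proof}

\subsection{Random cones}
We will fill cycles by pushing them to smaller levels along random partitions. Let $\xi_v$, $v\in V$, be independent and uniformly distributed in $[0,1]$. For $x\in X$ let $s_i(x)$ be the first vertex $v\in V_i$ that minimizes $2^id(x,x_v)+\xi_v$. It satisfies $d(x,x_v)\leq2^{1-i}$. Define $S_i:V\to V$ by $S_iv=v$ if the level of $v$ is less than $i$, and $S_iv=s_i(x_v)$ otherwise. For a simplex of $H_{D_1}$ with vertices $v_0<\ldots<v_l$ put
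$$
T_i[v_0,\ldots,v_l]=\sum_{t=0}^l(-1)^t[S_iv_0,\ldots,S_iv_t,S_{i+1}v_t,\ldots,S_{i+1}v_l].
$$
The operators $S_i$ and $T_i$ send chains of $H_{D_1}$ to chains of a fixed complex $H_{D_2}$, $D_2\geq D_1$, and
\begin{equation}
\label{prism}
\partial T_i+T_i\partial=S_{i+1}-S_i.
\end{equation}
Both $T_i$ and $S_{i+1}-S_i$ vanish on simplices of level less than $i$.

A simplex $\tau$ of $H_{D_1}$ {\em lies below} $v\in V_i$ if its level is at least $i$ and it has a vertex $w$ with $d(x_w,x_v)\leq C_0r_v$. It is {\em cut at $v$} if, in addition, one of the chains $S_i\tau$, $S_{i+1}\tau$, $T_i\tau$ is not zero. We fix $C_0$ so large that the following holds.
\begin{itemize}
\item[$(*)$] Given $i$ and a simplex $\sigma$, all the $\tau$ for which $\sigma$ occurs in $T_i\tau$, $\partial T_i\tau$ or $(S_{i+1}-S_i)\tau$ are cut at one and the same vertex $v\in V_i$ near $\sigma$.
\end{itemize}
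The set of simplices cut at $v$ depends only on the boundedly many variables $\xi_w$ with $w\in V_i\cup V_{i+1}$ near $v$.

\begin{lemma}
\label{cut}
If $E\subset X$ has diameter at most $t2^{-i}$, then the probability that $\#s_i(E)+\#s_{i+1}(E)\geq l+2$ is at most $Ct^l$. In particular, an $l$-simplex of level $m$ is cut at $v\in V_i$ with probability at most $C2^{-(m-i)l}$.
\end{lemma}

\begin{proof}
We may assume that $t\leq1$. Fix $x\in E$. If $s_i$ takes $q+1$ distinct values $v_0,\ldots,v_q$ on $E$, then the numbers $2^id(x,x_{v_j})+\xi_{v_j}$ differ from each other by at most $2t$. There are boundedly many choices of the vertices, so this has probability at most $Ct^q$. Since $s_i$ and $s_{i+1}$ are independent, the first claim follows. The second claim is trivial if $m-i$ is bounded. Otherwise all vertices $w$ of the simplex have level greater than $i$, and we apply the first claim to the set of the points $x_w$.
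\end{proof}

We need infinitely many estimates to hold at the same time. The next lemma provides this.

\begin{lemma}
\label{selection}
Consider a family of nonnegative integrable random variables $F$ such that each $F$ depends on at most $A$ of the variables $\xi_v$, and each $\xi_v$ enters at most $A$ of the $F$. Then for some choice of the values $\xi_v$ we have $F\leq(2A)^A\,\E F$ for every $F$.
\end{lemma}

\begin{proof}
Fix the values one at a time. By Markov's inequality we can choose the next value so that none of the at most $A$ affected conditional expectations is multiplied by more than $2A$. Each $F$ is affected at most $A$ times.
\end{proof}

\section{Proof of Theorem~\ref{singular} and of the sufficiency in Theorem~\ref{main}}
\label{sufficiency}

Let $\N$ be simply connected. For $\alpha\in\pi_j(\N)$ let $\|\alpha\|$ be the infimum of the Lipschitz constants of mappings $\Sph^j\to\N$ in the class $\alpha$. We have $\|\alpha+\alpha'\|\leq C(\|\alpha\|+\|\alpha'\|)$, and $\|\alpha\|\geq1/C$ for $\alpha\neq0$. Let $h:\pi_j(\N)\to H_j(\N;\R)$ be the Hurewicz homomorphism. The following lemma is the only place where scalability is used.

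\begin{lemma}
\label{target}
Suppose that $\N$ is scalable or that $j\leq2$.
\begin{itemize}
\item[(A)] Every null-homotopic $L$-Lipschitz mapping $\Sph^j\to\N$ has a $CL$-Lipschitz extension to $\B^{j+1}$.
\item[(B)] If $\alpha=\sum_i\alpha_i$ is any finite sum in $\pi_j(\N)$, then
$$
\|\alpha\|\leq C|h(\alpha)|^{1/j}+C\Big(\sum_i\|\alpha_i\|^{j+1}\Big)^{1/(j+1)}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (A) is trivial for small $L$. With the bound $C(L+1)$ it is proved in \cite[Theorem~A]{BM} for scalable targets. It is proved in \cite{CDMW} for targets that are rationally a product of simply connected Eilenberg--MacLane spaces through dimension $j$, and this covers $j\leq2$.

For (B) we use Gromov's upper bounds for rational homotopy invariants \cite[Chapter~7]{Gr} and their sharpness for scalable spaces, which is the distortion theorem of \cite{BM}. They give elements $\gamma_s\in\pi_j(\N)$ that form a basis of $\pi_j(\N)\otimes\mathbb Q$, with coordinate functionals $\gamma_s^*$, and integers $w_s\geq j$, such that
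$$
|\gamma_s^*(\alpha)|\leq C\|\alpha\|^{w_s},\qquad \|m\gamma_s\|\leq C|m|^{1/w_s}\quad(m\in\mathbb Z),
$$
and such that $\gamma_s^*$ factors through $h$ whenever $w_s=j$. For $j=2$ this is true for every simply connected $\N$, with $w_s=2$, by the Hurewicz theorem. The $\gamma_s$ generate a subgroup of finite index, so $\|\alpha\|\leq C+C\max_s|\gamma_s^*(\alpha)|^{1/w_s}$. If $w_s=j$, then $|\gamma_s^*(\alpha)|\leq C|h(\alpha)|$. If $w_s\geq j+1$, then
$$
|\gamma_s^*(\alpha)|\leq C\sum_i\|\alpha_i\|^{w_s}\leq C\Big(\sum_i\|\alpha_i\|^{j+1}\Big)^{w_s/(j+1)}.
$$
The additive constant can be absorbed, because $\alpha\neq0$ implies $\|\alpha_i\|\geq1/C$ for some $i$.
\end{proof}

\subsection{Extension to the $k$-skeleton}
Let $u\in N^{1,p}(X,\N)$ and let $g$ be its minimal $p$-weak upper gradient. For $v\in V$ let $y_v$ be a point of $\N$ closest to the average $u_{B_v}$. For a constant $\Lambda\geq1$ define the {\em weights}
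$$
a(v)=r_v^{1-n/p}\|g\|_{L^p(\Lambda B_v)},\qquad a(\sigma)=\max_{v\in\sigma}a(v).
$$
Like $C$, the constant $\Lambda$ may be increased from line to line. When two values occur together, $a'$ is the weight with the larger one. Thus $a(w)\leq Ca'(v)$ for $w$ near $v$. By the Poincar\'e inequality,
\begin{equation}
\label{vertices}
|y_v-u_{B_v}|+|y_v-y_w|\leq Ca(v)\qquad\text{for $w$ near $v$.}
\end{equation}

Let $v\in V_i$ and $m\geq i$. There are at most $C2^{(m-i)n}$ simplices $\tau$ of level $m$ below $v$. Summing over them, we have
\begin{equation}
\label{sum}
\sum_\tau a(\tau)^s\leq C2^{(m-i)(n-s)}a'(v)^s,\qquad1\leq s\leq p.
\end{equation}
Indeed, for $s=p$ this follows from the bounded overlap of the balls, and for $s<p$ from H\"older's inequality. We also have, for every $\eps>0$,
\begin{equation}
\label{few}
\#\{v\in V_m:\ a(v)\geq\eps\}=o(2^{m(n-p)})\qquad\text{as $m\to\infty$.}
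\end{equation}
To see this, note that the number in question is at most $C\eps^{-p}2^{m(n-p)}\int_{U_m}g^p$, where $U_m$ is the union of the corresponding balls $\Lambda B_v$. This bound gives $|U_m|\to0$, so the integral tends to zero.

The main step of the proof is the following.

\begin{proposition}
\label{extension}
Let $X$, $p$ and $\N$ be as in Theorem~\ref{main}. For every $D$ there is a continuous mapping $G:H_D^{(k)}\to\N$ with $G(v)=y_v$ whose restriction to each simplex $\sigma$ is $Ca(\sigma)$-Lipschitz.
\end{proposition}

\begin{proof}
We construct $G$ on the $j$-skeleton, for all $D$, by induction on $j\leq k$. For $j=1$ use geodesics and \eqref{vertices}. For $j=2$ use (A), since $\N$ is simply connected. Now let $2\leq j\leq k-1$, so that $j+1\leq p$ and Lemma~\ref{target} applies. Let $D\geq D_2$, take $D'$ from Lemma~\ref{duality}, and let $G$ be given on $H_{D'}^{(j)}$. The obstruction cocycle
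$$
c(\tau)=[G|_{\partial\tau}]\in\pi_j(\N)
$$
satisfies $\|c(\tau)\|\leq Ca(\tau)$. It suffices to find a cochain $b$ on $H_D$ such that
\begin{equation}
\label{goal}
\delta b=c,\qquad\|b(\sigma)\|\leq Ca(\sigma).
\end{equation}
Indeed, we can then change $G$ inside each $j$-simplex $\sigma$ with $b(\sigma)\neq0$ by inserting a sphere in the class $-b(\sigma)$. This keeps the Lipschitz bound, and it makes $G$ null-homotopic on the boundary of every $(j+1)$-simplex of $H_D$. Then (A) completes the inductive step.

Put $l=n-j$. The chain $z=\mu\frown c$ is an $l$-cycle in $H_{D_1}$ with $\|z(\tau)\|\leq Ca(\tau)$. In particular there is $\eps>0$ such that $a\geq\eps$ at every vertex of the support of $z$. Choose closed forms that represent a basis of $H^j(\N;\R)$. Integrating their pullbacks under $G$ over the $j$-simplices we get a cochain $e$ with values in $H_j(\N;\R)$ such that $\delta e=h\circ c$ and $|e(\sigma)|\leq Ca(\sigma)^j$. Hence $\eta=\pm\mu\frown e$ is an $(l+1)$-chain with
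\begin{equation}
\label{flux}
\partial\eta=h(z),\qquad|\eta(\tau)|\leq Ca(\tau)^j.
\end{equation}

Let $m_0$ bound the differences of levels within a simplex of $H_{D_1}$. Let $\mathcal C^q(v)$ be the set of $q$-simplices cut at $v$, and let $\mathcal C^q_m(v)$ consist of those whose level is in $[m-m_0,m]$. For $v\in V_i$ consider the random variables
\begin{align*}
F_1(v)&=\sum_{\tau\in\mathcal C^l(v)}a(\tau)^{j+1},&
F_2(v)&=\sum_{\tau\in\mathcal C^{l+1}(v)}a(\tau)^j,\\
F_3(v)&=\liminf_{m\to\infty}\sum_{\tau\in\mathcal C^l_m(v)}a(\tau)^j,&
F_4(v)&=\liminf_{m\to\infty}\#\{\tau\in\mathcal C^{l-1}_m(v):a(\tau)\geq\eps\}.
\end{align*}
By Lemma~\ref{cut} and \eqref{sum}, the simplices of level $m$ contribute at most $C2^{-(m-i)}a'(v)^{j+1}$ to $\E F_1(v)$ and at most $C2^{-(m-i)}a'(v)^j$ to $\E F_2(v)$. The same estimates and Fatou's lemma give $\E F_3(v)\leq Ca'(v)^j$. Since $l-1\geq n-p$, Lemma~\ref{cut} and \eqref{few} give $\E F_4(v)=0$. By Lemma~\ref{selection} we can fix the $\xi_w$ so that for all $v$
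\begin{equation}
\label{chosen}
F_1(v)\leq Ca'(v)^{j+1},\qquad F_2(v)+F_3(v)\leq Ca'(v)^j,\qquad F_4(v)=0.
\end{equation}

As $F_1(v)<\infty$, only finitely many simplices in the support of $z$ are cut at $v$. Therefore $T_iz$ and $S_iz$ are finite sums. Let $z_m$ and $\eta_m$ be the parts of $z$ and $\eta$ carried by the simplices of level at most $m$. For fixed $i$ and large $m$ we have $T_iz_m=T_iz$ and $S_iz_m=S_iz$. The chain $\partial z_m$ is carried by simplices with level in $[m-m_0,m]$ and $a\geq\eps$. By $(*)$ and $F_4=0$, any given coefficient of $T_i\partial z_m$ vanishes for infinitely many $m$. Thus \eqref{prism} yields $\partial T_iz=S_{i+1}z-S_iz$. For a fixed large $i_1$ put
$$
Z=\sum_{i\geq i_1}T_iz.
$$
Each simplex occurs in a bounded number of the summands. The coefficient of any given simplex in $S_iz$ equals its coefficient in $z$ when $i$ is large. Hence $\partial Z=z-S_{i_1}z$, that is, $\partial Z=z$ at large levels.

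It remains to estimate $Z$. By $(*)$ and the bound for $F_1$, the coefficient $Z(\sigma)$ is a finite sum of elements $\alpha_s=\pm z(\tau_s)$ with
$$
\sum_s\|\alpha_s\|^{j+1}\leq Ca'(\sigma)^{j+1}.
$$
By \eqref{flux}, the $l$-chain $\theta_m=h(z_m)-\partial\eta_m$ is carried by simplices with level in $[m-m_0,m]$, and $|\theta_m(\tau)|\leq Ca(\tau)^j$. For large $m$, \eqref{prism} gives
$$
h(T_iz)=T_i\theta_m+(S_{i+1}-S_i)\eta_m-\partial T_i\eta_m.
$$
We take the coefficient of $\sigma$ and let $m\to\infty$ along a sequence that realizes $F_3(v)$, where $v$ is the vertex from $(*)$. This bounds the coefficient by $C(F_3(v)+F_2(v))$. Hence $|h(Z(\sigma))|\leq Ca'(\sigma)^j$ by \eqref{chosen}. Now (B) shows that $\|Z(\sigma)\|\leq Ca'(\sigma)$, and the cochain \eqref{primitive} satisfies \eqref{goal}.
\end{proof}

\subsection{Approximation}
\label{approximation}
We will use a singular projection onto the $k$-skeleton. Let $\phi_v:X\to[0,A]$ be a finite family of $r^{-1}$-Lipschitz functions such that at each point $\max_v\phi_v\geq1$ and at most $A$ of the functions are nonzero. Let $\zeta_v$ be independent and uniformly distributed in $[1,2]$, and put $\psi_v=\zeta_v\phi_v$. Let $\psi^*(x)$ be the $(k+2)$-nd largest of the numbers $\psi_v(x)$, or zero if there are fewer of them, and let
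$$
\Delta=\max_v\psi_v-\psi^*.
$$
For $\eps\geq0$ let $\Phi_\eps(x)$ be the point of the simplex with vertices $\{v:\phi_v(x)>0\}$ whose barycentric coordinates are proportional to
$$
(\psi_v(x)-\psi^*(x))_++(\eps-\Delta(x))_+\,\phi_v(x).
$$
These expressions are $C/r$-Lipschitz for $\eps\leq1$, and their sum is at least $\max\{\Delta,\eps\}$. Hence $\Phi_0$ is defined on $\{\Delta>0\}$, $\Phi_\eps$ is defined on $X$ for $\eps>0$, and
\begin{equation}
\label{projection}
\lip\Phi_\eps\leq\frac{C}{r\max\{\Delta,\eps\}}.
\end{equation}
The mapping $\Phi_0$ takes values in the $k$-skeleton, and $\Phi_\eps=\Phi_0$ where $\Delta\geq\eps>0$.

If $\Delta(x)\leq\eps\leq1/2$, then $k+2$ of the numbers $\psi_v(x)$ are at least $1/2$ and differ by at most $\eps$. This has probability at most $C\eps^{k+1}$. Therefore
\begin{equation}
\label{moment}
\E\,\Delta(x)^{-q}\leq C(q)\qquad\text{for $0<q<k+1$.}
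\end{equation}
Almost surely $\Delta^{-q}$ is integrable for all these $q$. Since $\Delta$ is Lipschitz and $X$ is $n$-regular, the closed set $\{\Delta=0\}$ then has Hausdorff dimension at most $n-k-1$. Moreover, $\int_\gamma\Delta^{-1}=\infty$ for every nonconstant rectifiable curve that meets this set. So a bounded mapping that is locally Lipschitz on $\{\Delta>0\}$, with pointwise Lipschitz constant at most $C/\Delta$, belongs to $N^{1,p}$.

\begin{proof}[Proof of Theorem~\ref{singular}]
Fix $D\geq D_0$ so large that the sets $\{v\in V_i:d(x,x_v)\leq3\cdot2^{-i}\}$ are simplices of $H_D$. Given $u$, let $G:H_{D^+}^{(k)}\to\N$ be the mapping from Proposition~\ref{extension}. Let $i$ be large, let $r=2^{-i}$, and let $K$ be the subcomplex of $H_D$ spanned by $V_i$. Apply the construction above to $\phi_v(x)=(2-d(x,x_v)/r)_+$, $v\in V_i$. Then $\Phi_\eps$ takes values in $K$, and $w=G\circ\Phi_0$ satisfies
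$$
\lip w\leq\frac{C\bar g}{\Delta},\qquad\text{where}\quad\bar g(x)^p=r^{-n}\int_{B(x,Cr)}g^p.
$$

Let $t=\vartheta/r$, where $\vartheta>0$ is a small constant. We use the standard Lipschitz truncation; see \cite[Proposition~4.6]{HKST} and \cite[Section~2]{HS}. It gives closed sets $F=F_i$ of Lebesgue points of $u$ on which the maximal function of $g^p$ is at most $t^p$ and $u$ is $Ct$-Lipschitz, and such that $\Omega=X\setminus F$ satisfies $t^p|\Omega|\to0$ as $i\to\infty$. Let $\tilde u:X\to\R^d$ be a $Ct$-Lipschitz extension of $u|_F$.

If $x\in F$, $v\in V_i$ and $d(x,x_v)\leq4r$, then $a(v)\leq C\vartheta$, and the usual telescoping estimate gives $|u(x)-u_{B_v}|\leq C\vartheta$. Hence
\begin{equation}
\label{close}
|w-\tilde u|\leq C\vartheta\qquad\text{where $\dist(\cdot,F)\leq r$ and $\Delta>0$.}
\end{equation}
Let $\Pi$ be the nearest point projection onto $\N$ and let $\chi=\min\{1,\dist(\cdot,F)/r\}$. For small $\vartheta$ the mapping
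$$
u_i=\Pi\big((1-\chi)\tilde u+\chi w\big)
$$
is well defined and locally Lipschitz on $\{\Delta>0\}$, and $\lip u_i\leq C(t+\bar g)/\Delta$.

Since $g\leq t$ a.e.\ on $F$, Fubini's theorem gives $\int_\Omega\bar g^p\leq C\int_\Omega(g^p+t^p)$. By \eqref{moment} we can choose the $\zeta_v$ so that $\Delta^{-q}$ is integrable for all $q<k+1$ and
$$
\int_\Omega(\lip u_i)^p\leq C\int_\Omega(g^p+t^p).
$$
We have $u_i=u$ a.e.\ on $F$, so the minimal weak upper gradient of $u_i-u$ vanishes a.e.\ on $F$. Thus
$$
\|u_i-u\|_{N^{1,p}}^p\leq C\int_\Omega(1+g^p+t^p)\to0\qquad\text{as $i\to\infty$.}
$$
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{main}]
It is enough to approximate the mapping $u_i$ for a fixed large $i$. We claim that $G|_{K^{(k)}}$ extends continuously to $K$. Let $L$ be a finite complex homotopy equivalent to $X$. By \eqref{homotopy} the inclusion $K\subset H_{D^+}$ is homotopic to a composition of cellular mappings
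$$
K\xrightarrow{\ \beta'\ }L\xrightarrow{\ \nu'\ }H_{D^+},
$$
and we can take the homotopy to be cellular. The mapping $G\circ\nu'$ is defined on $L^{(k)}$, so its restriction to $L^{(k-1)}$ has an extension $f:L\to\N$. Then $f\circ\beta'$ is homotopic to $G$ on $K^{(k-1)}$. As $\pi_k(\N)=0$, the two mappings are homotopic on $K^{(k)}$, and the claim follows from the homotopy extension property. By approximation we can choose a Lipschitz extension $\tilde G:K\to\N$. We need no bound for its Lipschitz constant.

For small $\eps>0$ let $\chi_\eps=\max\{\chi,\min\{1,(2-\Delta/\eps)_+\}\}$ and
$$
u_{i,\eps}=\Pi\big((1-\chi_\eps)\tilde u+\chi_\eps\,\tilde G\circ\Phi_\eps\big).
$$
Where $\chi_\eps<1$ we have $\Delta>\eps$, so $\tilde G\circ\Phi_\eps=w$ and \eqref{close} holds. Hence $u_{i,\eps}:X\to\N$ is well defined and Lipschitz. It equals $u_i$ on $\{\Delta\geq2\eps\}$. On the rest of $X$, \eqref{projection} shows that both mappings have pointwise Lipschitz constant at most $C_i/\Delta$, with $C_i$ independent of $\eps$. Therefore
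$$
\|u_{i,\eps}-u_i\|_{N^{1,p}}^p\leq C_i\int_{\{\Delta<2\eps\}}\Delta^{-p}\to0\qquad\text{as $\eps\to0$.}
$$
\end{proof}

\section{Proof of Theorem~\ref{necessary}}
\label{necessity}

In the smooth case one restricts a convergent sequence to a generic $k$-skeleton. Here that step is replaced by two lemmas. Both conclusions of the theorem are automatic for $k=1$, so let $k\geq2$.

Let $P_j$ be the $j$-th Postnikov stage of $\N$. It is obtained by attaching cells of dimension at least $j+2$ that kill all homotopy groups in degrees greater than $j$. There are natural mappings $\N\to P_k\to P_{k-1}$. Two mappings into $\N$ are {\em homotopic in $P_j$} if their compositions with $\N\to P_j$ are homotopic.

\begin{lemma}
\label{stable}
Suppose that $u\in N^{1,p}(X,\N)$ is a limit of Lipschitz mappings into $\N$, and that $u$ is Lipschitz in a neighborhood of a compact set $E$. Then there is a Lipschitz mapping $f:X\to\N$ such that $f|_E$ and $u|_E$ are homotopic in $P_k$.
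\end{lemma}

\begin{proof}
Let $f:X\to\N$ be any Lipschitz mapping, and define $y_v$ and $a$ from $f$ as in Section~\ref{sufficiency}. Then $a(v)\to0$ as the level of $v$ tends to infinity. We claim that for every $D$ and $j\leq k+1$ there is a continuous $G:H_D^{(j)}\to\N$ with $G(v)=y_v$ that is $Ca(\sigma)$-Lipschitz on every simplex with $a(\sigma)\leq\eps$. Here $C$, $\Lambda$ and $\eps>0$ do not depend on $f$.

For $j\leq2$ this follows from \eqref{vertices} and simple connectivity. To pass from $j$ to $j+1$, where $2\leq j\leq k$, define $c$ and $z$ as in Proposition~\ref{extension}. After decreasing $\eps$, we have $c(\tau)=0$ whenever $a(\tau)\leq\eps$. So $z$ is a finite chain and, after adjusting $\Lambda$ and $\eps$, every vertex $w$ of its support satisfies $a(w)\geq\eps$.

For $v\in V_i$ let $F(v)=1$ if some simplex in the support of $z$ is cut at $v$, and $F(v)=0$ otherwise. We show that
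\begin{equation}
\label{indicator}
\E F(v)\leq Ca'(v)^p.
\end{equation}
If a simplex of the support lies below $v$ and has a vertex of level at most $i$, then $a'(v)\geq1/C$ and \eqref{indicator} is trivial. Otherwise consider the balls $\Lambda B_w$, where $w$ runs over the vertices of the simplices of the support that lie below $v$. We may assume that $\Lambda B_w$ contains $x_{w'}$ whenever $w,w'$ span an edge of $H_{D_1}$. Choose disjoint balls $\Lambda B_{w_s}$ among them such that the balls $5\Lambda B_{w_s}$ contain all the others. If $F(v)=1$, the event of Lemma~\ref{cut}, with $l=n-j$, occurs for one of the balls $5\Lambda B_{w_s}$. Since $n-j\geq n-p$ and $a(w_s)\geq\eps$,
$$
\E F(v)\leq C\sum_s\Big(\frac{r_{w_s}}{r_v}\Big)^{n-p}\leq Cr_v^{p-n}\sum_s\int_{\Lambda B_{w_s}}g^p\leq Ca'(v)^p.
$$

By \eqref{indicator} and Lemma~\ref{selection} we can arrange that $F(v)=0$ whenever $a'(v)$ is sufficiently small. As $z$ is finite, \eqref{prism} shows that $Z=\sum_{i\geq i_1}T_iz$ satisfies $\partial Z=z$ at large levels. By $(*)$ the primitive \eqref{primitive} vanishes on all simplices of sufficiently small weight. We correct $G$ by this primitive, so that $G$ extends to the $(j+1)$-skeleton. The boundary of a simplex of small weight is mapped into a coordinate ball of $\N$, and there we can choose the extension to be $Ca$-Lipschitz. This proves the claim.

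Take $D=D_0$ and $j=k+1$. Using coordinate balls again, and decreasing $\eps$, extend $G$ with the same Lipschitz bound to the simplices of all dimensions with $a(\sigma)\leq\eps$. Since $\pi_j(P_k)=0$ for $j>k$, we can then extend $G$ to a mapping $H_{D_0}\to P_k$. The mappings $f_r=G\circ\nu(\cdot,r):X\to P_k$ are homotopic to each other for all $r$ below a threshold independent of $f$. By \eqref{vertices}, if $a\leq\eps$ at all vertices near $(x,r)$, then
\begin{equation}
\label{average}
f_r(x)\in\N\qquad\text{and}\qquad|f_r(x)-f_{B(x,r)}|\leq C\eps.
\end{equation}
For very small $r$ this holds on all of $X$. Uniformly close mappings into $\N$ are homotopic, so if $\eps$ is small, every $f_r$ is homotopic to $f$ in $P_k$.

Now fix $r$ so small that the weights of $u$ are at most $\eps/2$ near $E\times\{r\}$ and $|u(x)-u_{B(x,r)}|\leq\eps$ on $E$. If $f$ is close enough to $u$ in $N^{1,p}$, then \eqref{average} holds on $E$ and gives $|f_r-u|\leq C\eps$ there. Hence $f_r|_E$ is homotopic to $u|_E$.
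\end{proof}

\begin{lemma}
\label{removable}
Let $S\subset X$ be a compact set of topological dimension at most $n-k-1$, and let $U\supset S$ be open. There is an open set $U'$, $S\subset U'\subset U$, with the following property. If two mappings $X\to P_{k-1}$ are homotopic on $X\setminus U'$, then they are homotopic on $X$ by a homotopy that agrees with the given one on $X\setminus U$.
\end{lemma}

\begin{proof}
Cover $S$ by small open subsets of $X$ with multiplicity at most $n-k$. Since $X$ is an ANR, the inclusion of their union into a prescribed neighborhood of $S$ factors, up to homotopy, through the nerve of the cover. The nerve has dimension less than $n-k$. Repeating this, we get open sets
$$
S\subset U'=U_1\subset U_2\subset\ldots\subset U_{k-1}=U
$$
such that $H_l(U_{j-1})\to H_l(U_j)$ is zero for $l\geq n-k$ and all coefficient groups.

We go up the Postnikov tower. The space $P_1$ is contractible, and $P_j\to P_{j-1}$ is a principal fibration because $\N$ is simply connected. Let $2\leq j\leq k-1$, and suppose that the projection of the homotopy to $P_{j-1}$ has been extended from $X\setminus U_{j-1}$ to $X$. The obstruction to lifting this extension to $P_j$, keeping the given data, lies in
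$$
\check H^j(X,X\setminus U_{j-1};\pi_j(\N))\cong H_{n-j}(U_{j-1};\pi_j(\N)).
$$
It vanishes when $U_{j-1}$ is replaced by $U_j$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessary}]
Assume that Lipschitz mappings are dense.

{\em The extension property.} Let $\phi:X\to L$ be a Lipschitz homotopy equivalence with a finite complex, and let $f_0:L^{(k)}\to\N$ be continuous. We may assume that $f_0$ is Lipschitz. It extends to a mapping $\bar f_0:L\to P_{k-1}$. Apply the construction of Section~\ref{approximation} to the barycentric coordinates of $\phi$, multiplied by $\dim L+1$. We obtain a compact set $S=\{\Delta=0\}$ of Hausdorff, and hence topological, dimension at most $n-k-1$, and a mapping $\Phi_0:X\setminus S\to L^{(k)}$ that is linearly homotopic to $\phi$ in $L$. The mapping $u=f_0\circ\Phi_0$ belongs to $N^{1,p}(X,\N)$.

Take $U'$ from Lemma~\ref{removable}, with $U=X$, and apply Lemma~\ref{stable} with $E=X\setminus U'$. We get $f:X\to\N$ that is homotopic to $\bar f_0\circ\phi$ in $P_{k-1}$ on $E$, and therefore on $X$. Composing $f$ with a homotopy inverse of $\phi$, we get a mapping $L\to\N$ that is homotopic to $\bar f_0$ in $P_{k-1}$. By cellular approximation its restriction to $L^{(k-1)}$ is homotopic to $f_0$ in $\N$. Hence $f_0|_{L^{(k-1)}}$ extends to $L$.

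{\em The homotopy group.} Suppose that a smooth $\gamma:\Sph^k\to\N$ is not null-homotopic. Let $\varphi:X\to\Sph^n$ be a Lipschitz mapping of degree one, and let $\varphi'$ consist of its first $k+1$ coordinates. After composing $\varphi$ with a generic rotation, $|\varphi'|^{-q}$ is integrable for all $q<k+1$. As in Section~\ref{approximation}, the set $S=\{\varphi'=0\}$ has dimension at most $n-k-1$, and
$$
u=\gamma\circ\theta,\qquad\theta=\varphi'/|\varphi'|,
$$
belongs to $N^{1,p}(X,\N)$. Let $U_0\subset\Sph^n$ be the set where the first $k+1$ coordinates have norm less than $1/2$. Let $U=\varphi^{-1}(U_0)$, and take $U'$ from Lemma~\ref{removable}. By Lemma~\ref{stable} and Borsuk's homotopy extension theorem, $u|_{X\setminus U'}$ extends to a mapping $\bar u:X\to P_k$.

The homotopy fiber of $P_k\to P_{k-1}$ is $K(A,k)$, where $A=\pi_k(\N)$. A null-homotopy of $\gamma$ in $P_{k-1}$ lifts $\gamma$ to this fiber and defines a nonzero class $\omega\in H^k(\Sph^k;A)$. It also gives a null-homotopy of $\bar u$ in $P_{k-1}$ on $X\setminus U'$. By Lemma~\ref{removable} the latter extends from $X\setminus U$ to $X$. We obtain a mapping $X\to K(A,k)$, which shows that $\theta^*\omega\in\check H^k(X\setminus U;A)$ extends to $X$. Hence its coboundary in $H_c^{k+1}(U;A)$ is zero.

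On the other hand, this coboundary equals $\varphi^*\omega'$, where $\omega'\in H_c^{k+1}(U_0;A)$ is the coboundary of $\omega$, regarded as a class on $\Sph^n\setminus U_0\simeq\Sph^k$. We have $\omega'\neq0$, because $H^k(\Sph^n;A)=0$. The mapping $\varphi:U\to U_0$ is proper and has degree one, so
$$
\varphi_*([U]\frown\varphi^*\omega')=[U_0]\frown\omega'\neq0.
$$
This contradiction proves that $\pi_k(\N)=0$.
\end{proof}

Together with Section~\ref{sufficiency}, this completes the proof of Theorem~\ref{main}.

\section{Example}
\label{example}

We now prove Theorem~\ref{counter}. The space is the one that Siebenmann and Sullivan \cite{SS} used to show that a polyhedral sphere need not be bi-Lipschitz equivalent to the round one.

Let $\N$ be the Poincar\'e homology $3$-sphere with a smooth triangulation. Its fundamental group is not trivial, and $\pi_2(\N)=0$ because its universal cover is $\Sph^3$. Let $X=\Gamma*\N$ be the join of $\N$ with a triangulated circle $\Gamma$, equipped with the path metric in which all simplices are standard. By the double suspension theorem of Edwards and Cannon \cite{Ca}, $X$ is homeomorphic to $\Sph^5$. A finite polyhedron of pure dimension $5$ is Ahlfors $5$-regular and linearly locally contractible, so $X$ is a Semmes manifold. For $2\leq p<3$ both conditions of Theorem~\ref{main} are satisfied.

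Let $u:X\setminus\Gamma\to\N$ be the projection along the segments of the join. It is locally Lipschitz, and $\lip u\leq C/\dist(\cdot,\Gamma)$. Since $\Gamma$ has codimension $4$, we have $u\in N^{1,p}(X,\N)$ for $p<4$. Choose a smoothly embedded circle in $\N$ that is not null-homotopic. As $X\setminus\Gamma$ is locally bi-Lipschitz to $\N\times\R^2$, with $u$ corresponding to the projection, there is an open set in $X\setminus\Gamma$ that is bi-Lipschitz to $\Sph^1\times\B^4$ and such that $u$ is not null-homotopic on any of the circles $\Sph^1\times\{y\}$.

Suppose that Lipschitz mappings $f_i:X\to\N$ converge to $u$ in $N^{1,p}$. By Fubini's theorem a subsequence converges in $W^{1,p}$, and hence uniformly, on almost every one of these circles. So for some $i$ the restriction of $f_i$ to one of them is not null-homotopic. This is impossible, because $X$ is simply connected. \qed

\begin{thebibliography}{99}

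\bibitem{BMW} G. Basso, D. Marti, S. Wenger, Geometric and analytic structures on metric spaces homeomorphic to a manifold, arXiv:2303.13490.

\bibitem{BM} A. Berdnikov, F. Manin, Scalable spaces, {\em Invent. Math.} 229 (2022), 1055--1100.

\bibitem{Be} F. Bethuel, The approximation problem for Sobolev maps between two manifolds, {\em Acta Math.} 167 (1991), 153--206.

\bibitem{BS} M. Bonk, O. Schramm, Embeddings of Gromov hyperbolic spaces, {\em Geom. Funct. Anal.} 10 (2000), 266--306.

\bibitem{BP} M. Bourdon, H. Pajot, Cohomologie $\ell_p$ et espaces de Besov, {\em J. Reine Angew. Math.} 558 (2003), 85--108.

\bibitem{Bu} S. Buyalo, Asymptotic dimension of a hyperbolic space and capacity dimension of its boundary at infinity, {\em St. Petersburg Math. J.} 17 (2006), 267--283.

\bibitem{Ca} J. W. Cannon, Shrinking cell-like decompositions of manifolds. Codimension three, {\em Ann. of Math.} 110 (1979), 83--112.

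\bibitem{CDMW} G. R. Chambers, D. Dotterrer, F. Manin, S. Weinberger, Quantitative null-cobordism, {\em J. Amer. Math. Soc.} 31 (2018), 1165--1203.

\bibitem{EL} J. Eells, L. Lemaire, A report on harmonic maps, {\em Bull. London Math. Soc.} 10 (1978), 1--68.

\bibitem{Gr} M. Gromov, {\em Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{H94} P. Haj\l{}asz, Approximation of Sobolev mappings, {\em Nonlinear Anal.} 22 (1994), 1579--1591.

\bibitem{H09} P. Haj\l{}asz, Density of Lipschitz mappings in the class of Sobolev mappings between metric spaces, {\em Math. Ann.} 343 (2009), 801--823.

\bibitem{HS} P. Haj\l{}asz, A. Schikorra, Lipschitz homotopy and density of Lipschitz mappings in Sobolev spaces, {\em Ann. Acad. Sci. Fenn. Math.} 39 (2014), 593--604.

\bibitem{HL} F. Hang, F. Lin, Topology of Sobolev mappings II, {\em Acta Math.} 191 (2003), 55--107.

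\bibitem{HaL} R. Hardt, F. Lin, Mappings minimizing the $L^p$ norm of the gradient, {\em Comm. Pure Appl. Math.} 40 (1987), 555--588.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson, Sobolev classes of Banach space-valued functions and quasiconformal mappings, {\em J. Anal. Math.} 85 (2001), 87--139.

\bibitem{book} J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson, {\em Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{KK} M. Kapovich, B. Kleiner, Coarse Alexander duality and duality groups, {\em J. Differential Geom.} 69 (2005), 279--352.

\bibitem{La} T. J. Laakso, Plane with $A_\infty$-weighted metric not bi-Lipschitz embeddable to $\R^n$, {\em Bull. London Math. Soc.} 34 (2002), 667--676.

\bibitem{LR} E. Le Donne, T. Rajala, Assouad dimension, Nagata dimension, and uniformly close metric tangents, {\em Indiana Univ. Math. J.} 64 (2015), 21--54.

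\bibitem{LN} J. R. Lee, A. Naor, Extending Lipschitz functions via random metric partitions, {\em Invent. Math.} 160 (2005), 59--95.

\bibitem{SU} R. Schoen, K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, {\em J. Differential Geom.} 18 (1983), 253--268.

\bibitem{Se1} S. Semmes, Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities, {\em Selecta Math.} 2 (1996), 155--295.

\bibitem{Se2} S. Semmes, Good metric spaces without good parameterizations, {\em Rev. Mat. Iberoamericana} 12 (1996), 187--275.

\bibitem{SS} L. Siebenmann, D. Sullivan, On complexes that are Lipschitz manifolds, in: {\em Geometric topology}, Academic Press, 1979, 503--525.

\end{thebibliography}

\end{document}
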